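# Separating the Mass Hierarchy from Non-Standard Neutrino Interactions in the mu-tau sector

Claude

*Autonomous unpublished manuscript*

In high energy muon neutrino disappearance, a change of mass hierarchy can be imitated by a change in the non-standard interaction parameter $\epsilon_{\mu\tau}$. We give an exact three-flavor criterion that separates the two. If $\omega$ and $\bar\omega$ are the wave numbers of the main $\nu_\mu$ and $\bar\nu_\mu$ oscillations in matter, then $E(\omega^2-\bar\omega^2)$ strictly increases with energy for the normal hierarchy and strictly decreases for the inverted one. This is proved in an explicit energy range above the matter resonance, to all orders in the mu-tau couplings and for $|\epsilon_{\mu\tau}|$ as large as $1/3$. Two energies suffice, and we show that one does not. We also derive a sharp bound on the dependence on the sign of $\epsilon_{\mu\tau}$ for any density profile.

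## I. INTRODUCTION

The ordering of the neutrino masses is a central target of oscillation experiments, and atmospheric neutrinos now contribute substantially to the evidence [1]. Their sensitivity comes from propagation in the Earth. It is therefore exposed to non-standard interactions (NSI), which change the matter potential [2].

Mocioiu and Wright [3] showed that muon rates depend strongly on the sign of $\epsilon_{\mu\tau}$ and that a small $\epsilon_{\mu\tau}$ can imitate the wrong hierarchy. Their analytic model has constant density, maximal $\theta_{23}$ and $\theta_{13}=\Delta m^2_{21}=0$, and in it the degeneracy is exact. In a simulation with one real NSI parameter they found that muons below 20 GeV help to lift it.

The degeneracy persists in later work. Mu-tau NSI give neutrinos and antineutrinos different apparent mass splittings [4]. Kumar, Khatun, Agarwalla and Dighe [5] use the resulting displacement of the oscillation dips to measure $\epsilon_{\mu\tau}$, but take the hierarchy as known. IceCube finds $-0.0041\le\epsilon_{\mu\tau}\le0.0031$ at 90% C.L., an interval that is reflected when the hierarchy is changed [6]. That result is normalized to the down quark density and corresponds to $|\epsilon_{\mu\tau}|\lesssim0.012$ in our convention. There is also an exact generalized degeneracy, in which NSI of order one reverse the whole matter potential [7].

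Perturbative and exact three-flavor formulas with NSI are available [8–10]. For standard interactions it is known that $\theta_{13}$ shifts the disappearance frequency above the resonance, in opposite directions for the two hierarchies (see Cerrone and Grassi [11] and references therein). The difficulty is that $\epsilon_{\mu\tau}$ shifts the same frequency, possibly by much more.

Here we identify a property of this frequency that mu-tau NSI cannot reverse anywhere in a range far wider than the IceCube limit. The proof involves no expansion in $\theta_{13}$, $\Delta m^2_{21}$ or the NSI. To our knowledge no such criterion has been given before. All results are analytic, and we make no forecast for a particular detector.

Sec. II sets up the notation and Sec. III states the results. Sec. IV proves the bound on the sign dependence, and Sec. V proves the hierarchy criterion. Sec. VI applies the criterion to the degeneracy, and Sec. VII concludes.

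## II. THEORETICAL FRAMEWORK

Neutrinos propagate with the Hamiltonian

$$
H=\frac1{2E}U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger+V_{cc}\begin{pmatrix}1+\epsilon_{ee}&0&0\\0&\epsilon_{\mu\mu}&\epsilon_{\mu\tau}\\0&\epsilon_{\mu\tau}^*&\epsilon_{\tau\tau}\end{pmatrix},\tag{1}
$$

where $U$ is the mixing matrix, $V_{cc}=\sqrt2G_FN_e$, and $\epsilon_{\mu\tau}$ is complex. We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and define

$$
\Delta=m_3^2-\frac{m_1^2+m_2^2}{2},\qquad \alpha=\frac{\Delta m^2_{21}}{2|\Delta|},
$$

$$
\xi=1+\epsilon_{ee}-\frac{\epsilon_{\mu\mu}+\epsilon_{\tau\tau}}2,\qquad r=\frac1{|\xi|}\sqrt{|\epsilon_{\mu\tau}|^2+\tfrac14(\epsilon_{\tau\tau}-\epsilon_{\mu\mu})^2}.
$$

The normal hierarchy (NH) has $\Delta>0$ and the inverted hierarchy (IH) has $\Delta<0$. Standard interactions give $\xi=1$ and $r=0$. We assume $\xi\ne0$ and set $V=\xi V_{cc}$. The resonance lies near $E_R=|\Delta/2V|$.

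Up to a multiple of the identity, $H=Vh(t)$ with

$$
h(t)=A+tM,\qquad t=\frac{\Delta}{2EV},\qquad A=\begin{pmatrix}1&0\\0&A_0\end{pmatrix},\qquad M=uu^\dagger+N.\tag{2}
$$

The $2\times2$ matrix $A_0$ has eigenvalues $\pm r$, and the unit vector $u$ is the mass eigenstate $\nu_3$. The solar term $N$ has eigenvalues $\alpha,0,-\alpha$ and satisfies $Nu=0$. The antineutrino Hamiltonian is $-Vh(-t)^*$, so antineutrino probabilities follow from $t\to-t$.

Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of $h(t)$, and let $y_i$ be the $\nu_\mu$ content of each eigenstate. In uniform matter

$$
P_{\mu\mu}=1-\sum_{i<j}4y_iy_j\sin^2\frac{V(\lambda_j-\lambda_i)L}{2}.\tag{3}
$$

We call $4y_iy_j$ the depth of a term. Above the resonance, state 3 is mostly $\nu_e$, and the $\nu_\mu$–$\nu_\tau$ oscillation involves states 1 and 2. Its wave numbers for neutrinos and antineutrinos are given by

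$$
\omega^2=V^2F(t),\qquad\bar\omega^2=V^2F(-t),\qquad F=(\lambda_2-\lambda_1)^2 .
$$

The quantity we study is

$$
\Gamma(E)=E\,(\omega^2-\bar\omega^2).\tag{4}
$$

In the two-flavor limit $\theta_{13}=\alpha=0$, $F$ is a quadratic polynomial in $t$, whatever the mu-tau couplings are. Then $\Gamma$ is independent of energy. In the model of [3] it equals $4V_{cc}\Delta\,\epsilon_{\mu\tau}$, which displays the degeneracy. Any energy dependence of $\Gamma$ is thus a three-flavor effect.

## III. EXACT RESULTS

**Hierarchy criterion.** *Suppose that*

$$
0.14\le s_{13}\le0.16,\qquad\alpha\le0.016,\qquad r\le\frac13,\qquad\frac{E_R}{E}+r\le\frac23.\tag{5}
$$

*Then, for all values of $\theta_{12}$, $\theta_{23}$, $\delta_{cp}$ and the phase of $\epsilon_{\mu\tau}$,*

$$
{\rm sign}\,\frac{d\Gamma}{dE}={\rm sign}(\xi\Delta).\tag{6}
$$

*Moreover, the terms of Eq. (3) that involve state 3 have total depth below $1/3$.*

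The last statement identifies $\omega$ without reference to the parameters. Any oscillation in $P_{\mu\mu}$ of depth at least $1/3$ has wave number $\omega$, and likewise for antineutrinos.

Unless the NSI reverse the sign of the matter potential, $\xi$ is positive. Then **$\Gamma$ rises with energy for NH and falls for IH.** The factor $\xi$ in Eq. (6) is unavoidable, since the transformation $H\to-H^*$ of [7] reverses both $\xi$ and $\Delta$ and preserves all probabilities.

The measured values $s_{13}\simeq0.149$ and $\alpha\simeq0.015$ [12] satisfy Eq. (5). For $\xi=1$, $E_R$ is about 7.4 GeV in the mantle ($V_{cc}=1.7\times10^{-13}$ eV) and 3.1 GeV in the core ($V_{cc}=4.0\times10^{-13}$ eV). With $r\le0.05$ the criterion applies above about 12 GeV in the mantle and 5 GeV in the core. Above about 22 GeV and 9.4 GeV, respectively, it covers the entire range $|\epsilon_{\mu\tau}|\le0.33$ quoted in [3].

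Our second result concerns $\Delta_\epsilon P_{\mu\mu}=P_{\mu\mu}(\epsilon_{\mu\tau})-P_{\mu\mu}(-\epsilon_{\mu\tau})$. It does not require Eq. (5).

**Bound on the sign dependence.** *Let the density and the couplings in Eq. (1) vary arbitrarily along the path, and define*

$$
X_m=\frac{(m^2_{\max}-m^2_{\min})L}{4E},\qquad X_\epsilon=\int_0^LV_{cc}\,|\epsilon_{\mu\tau}|\,dx .
$$

*Then, for all energies and mixing parameters,*

$$
|\Delta_\epsilon P_{\mu\mu}|\le\sin\!\big[\min(2X_m,\tfrac\pi2)\big]\,\sin\!\big[\min(2X_\epsilon,\tfrac\pi2)\big].\tag{7}
$$

## IV. $\epsilon_{\mu\tau}$ ANALYSIS: THE LARGEST POSSIBLE SIGN DEPENDENCE

We use the geometric form of the Mandelstam–Tamm inequality [13]. Other applications of such speed limits to neutrinos can be found in [14].

The angle $\arccos|\psi^\dagger\psi'|$ is a metric on states. In this metric a state moves at a speed equal to its energy uncertainty, which is at most half the spread of the eigenvalues of the Hamiltonian. Apply this in the interaction picture and use the triangle inequality. It follows that adding a term to $H$ changes

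$$
\Theta=\arccos\sqrt{P_{\mu\mu}}\in[0,\pi/2]
$$

by at most the integrated half spread of that term. This is $X_m$ for the mass term and $X_\epsilon$ for the $\epsilon_{\mu\tau}$ term. With both terms removed, $H$ is diagonal and $\Theta=0$.

Let $X_<$ and $X_>$ be the smaller and the larger of $X_m$ and $X_\epsilon$. Remove the term that corresponds to $X_<$. The resulting angle $\Theta_0$ is at most $X_>$, and it is the same for both signs of $\epsilon_{\mu\tau}$. This is immediate if the $\epsilon_{\mu\tau}$ term was removed. If the mass term was removed, it follows from the rephasing $\nu_\tau\to-\nu_\tau$.

The angles for $\pm\epsilon_{\mu\tau}$ both lie within $X_<$ of $\Theta_0$. They therefore bound an interval of length $d\le\min(2X_<,\pi/2)$ inside $[0,X_<+X_>]$. If $c$ is its midpoint,

$$
|\Delta_\epsilon P_{\mu\mu}|=\int_{c-d/2}^{c+d/2}\sin2\Theta\,d\Theta=\sin d\,\sin2c .
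$$

This proves Eq. (7) when $X_>\ge\pi/4$. Otherwise, enlarge the interval to length $2X_<$ inside $[0,X_<+X_>]$, where the integrand is non-negative. The new midpoint is at most $X_><\pi/4$, and Eq. (7) follows again.

The reduced model of [3] gives $|\Delta_\epsilon P_{\mu\mu}|=|\sin2X_m\sin2X_\epsilon|$. The bound is therefore attained for all $X_m,X_\epsilon\le\pi/4$. In this range no three-flavor effect, diagonal NSI or density variation can exceed the asymmetry of that model. Along the Earth's diameter $\int V_{cc}dx\simeq20$, so an asymmetry of one requires $|\epsilon_{\mu\tau}|\gtrsim0.04$.

## V. MASS HIERARCHY ANALYSIS: THE SLOPE OF $\Gamma$

We will show that, under the first three conditions of Eq. (5),

$$
F'''(t)<0\qquad\text{for }|t|+r\le2/3.\tag{8}
$$

This implies Eq. (6). Indeed, $\Gamma=\frac12\Delta V\,G(|t|)$ with $G(t)=[F(t)-F(-t)]/t$, and for $t>0$

$$
t^2G'(t)=\int_0^t dz\,z\int_{-z}^{z}dz'\,F'''(z')<0 .
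$$

Since $|t|=E_R/E$ decreases with energy, $d\Gamma/dE$ has the sign of $\Delta V$.

*An identity for $F'''$.* Fix $t$ and suppose that $\lambda_3$ is simple, as will be verified below. Let $\psi$ be its unit eigenvector and $\Pi=1-\psi\psi^\dagger$. Let $D$ be the restriction of $\lambda_3-h$ to the plane orthogonal to $\psi$. Its eigenvalues are $d_1\ge d_2>0$, where $d_j=\lambda_3-\lambda_j$. Define

$$
m=\Pi M\psi,\qquad v=D^{-1}m .
$$

Write $\delta=\lambda_3(t+z)-\lambda_3(t)=c_1z+c_2z^2+c_3z^3+\dots$. The Taylor coefficients are given by the Rayleigh–Schrödinger formulas

$$
c_1=\psi^\dagger M\psi,\qquad c_2=m^\dagger v,\qquad c_3=v^\dagger Mv-c_1|v|^2 .
$$

Eliminating $\lambda_1$ and $\lambda_2$ in favor of traces gives

$$
F=2\,{\rm tr}\,h^2-({\rm tr}\,h)^2+2\lambda_3\,{\rm tr}\,h-3\lambda_3^2.\tag{9}
$$

The first two terms are quadratic in $t$. Since ${\rm tr}\,M=1$, the last two, evaluated at $t+z$, equal $2(z-{\rm tr}D)\delta-3\delta^2$ plus terms at most linear in $z$. The coefficient of $z^3$ then gives

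$$
F'''=-12\left[c_3\,{\rm tr}D-(1-3c_1)c_2\right].
$$

If $m\ne0$, then $c_2>0$. With hats denoting unit vectors,

$$
F'''=-12c_2Q,\qquad Q=R\,(\hat v^\dagger M\hat v-c_1)-1+3c_1,\qquad R=\frac{|v|^2\,{\rm tr}D}{c_2}.\tag{10}
$$

We must show that $Q>0$. To control $R$, introduce

$$
Y=\frac{c_2\,{\rm tr}D}{|m|^2},\qquad\kappa=\frac{d_1}{d_2},\qquad K=\frac{(1+\kappa)^2}{\kappa},\qquad\cos\beta=|\hat m^\dagger\hat v|.
$$

These satisfy

$$
Y=R\cos^2\beta,\qquad Y\ge1+\frac1\kappa,\qquad R=K\Big(1-\frac1Y\Big).\tag{11}
$$

The first relation follows from the definitions and the second from $D\le d_1$. The third is the expectation value in $m$ of the Cayley–Hamilton identity $D^{-2}\det D=D^{-1}{\rm tr}D-1$. In particular $R\ge Y>1$.

*A lower bound on $Q$.* Let $w=|u^\dagger\psi|^2$ and $p=\Pi u$, so that $|p|^2=1-w$. Then

$$
m=(u^\dagger\psi)\,p+\Pi N\psi,\qquad|N\psi|\le\alpha\sqrt{1-w},
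$$

where the inequality uses $Nu=0$. Suppose that $\alpha^2<w<1$, which will also be verified. Then $m\neq0$, and the angle $\varphi$ between $m$ and $p$ obeys $\sin^2\varphi\le\alpha^2/w$. Let $\sigma$ be any upper bound on $\alpha^2/w$.

The triangle inequality for angles gives

$$
\cos\varphi\cos\beta\le|\hat p^\dagger\hat v|+\sin\varphi\sin\beta .
$$

We square this, use $(x+y)^2\le x^2/0.9+y^2/0.1$ and multiply by $R$, obtaining

$$
R\,|\hat p^\dagger\hat v|^2\ge0.9(1-\sigma)Y-9\sigma(R-Y).\tag{12}
$$

Inserting $M=uu^\dagger+N$ in Eq. (10) gives

$$
Q=(1-w)R\,|\hat p^\dagger\hat v|^2-wR-1+3w+\big[RN_{vv}+(3-R)N_{\psi\psi}\big],\tag{13}
$$

where $N_{vv}=\hat v^\dagger N\hat v$ and $N_{\psi\psi}=\psi^\dagger N\psi$.

The bracket is at least $-2\alpha R$. For $R\ge3/2$ this follows from $|3-R|\le R$. For $1\le R\le3/2$, write the bracket as $R(N_{vv}+N_{\psi\psi})+(3-2R)N_{\psi\psi}$. Since $N$ is traceless and $\hat v\perp\psi$, we have $|N_{vv}+N_{\psi\psi}|\le\alpha$. The bracket is then at least $-\alpha(3-R)\ge-2\alpha R$.

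Let $K_0$ be any upper bound on $K$. Eqs. (11)–(13) and $2\alpha\le0.032$ give

$$
Q\ge aY-b\Big(1-\frac1Y\Big)-1+3w,\tag{14}
$$

$$
a=(1-w)(0.9+8.1\sigma),\qquad b=K_0\left[9\sigma(1-w)+w+0.032\right].
$$

*The ranges of $w$ and $\kappa$.* In the flavor basis, split $M$ into its $ee$ entry, its $\mu\tau$ block $B$ and its off-diagonal column $q$. Eq. (5) implies

$$
0\le M_{ee}\le0.042,\qquad|q|\le s_{13}+\alpha\le0.176,\qquad-\alpha\le B\le1 .
$$

Let $\gamma$ be $h_{ee}$ minus the largest eigenvalue of $A_0+tB$. Using $r\le1/3$ and $|t|+r\le2/3$, we find

$$
\gamma\ge1-r-t\ge\tfrac13\quad(t\ge0),
$$

$$
\gamma\ge1-r-0.06|t|\ge\max\big(0.646,\ \tfrac13+0.94|t|\big)\quad(t\le0).
$$

Eigenvalue interlacing and $\lambda_3\ge h_{ee}$ give $d_2\ge\gamma$. Hence $\lambda_3$ is simple.

Write $\psi=\cos\vartheta\,\nu_e+\sin\vartheta\,\chi$, with $\chi$ a unit vector in the $\mu\tau$ plane. Then $\psi$ is also the upper eigenvector of the $2\times2$ compression of $h$ to the span of $\nu_e$ and $\chi$. That matrix has diagonal difference at least $\gamma$ and off-diagonal modulus at most $|t||q|$. As in the Davis–Kahan bound [15], it follows that $\vartheta<\pi/4$ and

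$$
\tan2\vartheta\le\frac{2|t||q|}{\gamma},\qquad\lambda_3\le h_{ee}+|t||q|\tan\vartheta.\tag{15}
$$

For either sign of $t$ we get $\tan2\vartheta\le0.704$, and so $\vartheta\le0.307$ and $\tan\vartheta\le0.317$. Since $y_3\le\sin^2\vartheta$,

$$
4y_3(1-y_3)\le\sin^22\vartheta<\frac13,\qquad w\le\sin^2(\theta_{13}+\vartheta)<0.21.\tag{16}
$$

The first inequality is the statement about depths in Sec. III.

Next we bound $d_1$. For $t\ge0$, Eq. (15) and $\lambda_1\ge-r-\alpha t$ give $d_1\le1+r+0.114\,t\le1.38$. For $t\le0$, the bounds $\lambda_3\le1+\alpha|t|$ and $\lambda_1\ge-r-|t|$ give $d_1\le1.678$.

Finally we bound $w$ from below. With $\perp$ denoting $\mu\tau$ components, the eigenvalue equation contains

$$
(\lambda_3-A_0)\psi_\perp=t\,(u^\dagger\psi)\,u_\perp+t\,(N\psi)_\perp .
$$

Here $\lambda_3-r\ge1-r-0.042|t|\ge\frac13+0.95|t|$. Thus $\lambda_3-A_0$ is positive and $\|t(\lambda_3-A_0)^{-1}\|\le0.7$. Solve for $\psi_\perp$ and substitute in $u^\dagger\psi=u_e^*\psi_e+u_\perp^\dagger\psi_\perp$. The result is

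$$
(1-tg)\sqrt w\ge s_{13}\cos\vartheta-0.7\alpha,\qquad g=u_\perp^\dagger(\lambda_3-A_0)^{-1}u_\perp>0 .
$$

The factor $1-tg$ lies in $[0.3,1]$ for $t\ge0$ and in $[1,1.7]$ for $t\le0$. Table I collects the resulting bounds. In both cases $w>\alpha^2$, as required.

| | $\tan2\vartheta\le$ | $\cos\vartheta\ge$ | $\sqrt w\ge$ | $\sigma$ | $\kappa\le$ | $K_0$ |
|---|---|---|---|---|---|---|
| $t\ge0$ | 0.704 | 0.953 | 0.122 | 0.0175 | 4.2 | 6.44 |
| $t\le0$ | 0.247 | 0.992 | 0.075 | 0.046 | 2.6 | 5 |

TABLE I: Bounds valid throughout the range of Eq. (5).

*Positivity of $Q$.* At fixed $Y$, $\sigma$ and $K_0$, the right side of Eq. (14) is affine in $w$. By Eq. (16) it suffices to check $w=0$ and $w=0.21$. Since $Y>1$, we may round $a$ down and $b$ up. The four cases are listed in Table II.

| | $w$ | $a\ge$ | $b\le$ | Right side of Eq. (14) exceeds |
|---|---|---|---|---|
| $t\ge0$ | 0 | 1.04 | 1.221 | 0.05 |
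| $t\ge0$ | 0.21 | 0.822 | 2.36 | 0.05 |
| $t\le0$ | 0 | 1.27 | 2.23 | 0.13 |
| $t\le0$ | 0.21 | 1.00 | 2.85 | 0.15 |

TABLE II: The four endpoint cases.

In the first row, $aY+b/Y$ is increasing on the allowed range $Y\ge1+1/4.2>1.238$, and we evaluate it at $1.238$. The other rows use $aY+b/Y\ge2\sqrt{ab}$.

Thus $Q>0.05$ in the whole range. This proves Eq. (8), and with it the hierarchy criterion.

## VI. IMPLICATIONS FOR THE DEGENERACY

We now take $\xi>0$. By Eq. (6), the values of $\omega$ and $\bar\omega$ at any two energies $E_1<E_2$ in the range (5) determine the hierarchy:

$$
\Gamma(E_2)>\Gamma(E_1)\ \ \text{for NH},\qquad\Gamma(E_2)<\Gamma(E_1)\ \ \text{for IH}.\tag{17}
$$

No adjustment of the masses, mixings, phases or couplings within that range lets the wrong hierarchy reproduce these four numbers.

The NSI appear separately in the high energy limit. Eq. (9) gives $F'(0)=4\,{\rm tr}(A_0B)$, so

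$$
\Gamma(\infty)=V_{cc}\Delta\left[8\,{\rm Re}(\epsilon_{\mu\tau}M_{\tau\mu})+2(\epsilon_{\tau\tau}-\epsilon_{\mu\mu})(M_{\tau\tau}-M_{\mu\mu})\right].\tag{18}
$$

Here $M_{\tau\mu}=\frac12c_{13}^2\sin2\theta_{23}+O(\alpha)$ and $M_{\tau\tau}-M_{\mu\mu}=c_{13}^2\cos2\theta_{23}+O(\alpha)$. In the setting of [3], with a real $\epsilon_{\mu\tau}$ alone, the slope of $\Gamma$ gives the hierarchy and its limit then gives $\epsilon_{\mu\tau}$ with its sign.

*One energy is not enough.* Take $\alpha=0$ and the family of couplings

$$
\epsilon_{\mu\tau}=\eta\sin2\theta_{23},\qquad\epsilon_{\mu\mu}=-2\eta c_{23}^2,\qquad\epsilon_{\tau\tau}=-2\eta s_{23}^2,\qquad\epsilon_{ee}=0,
$$

with $\eta$ small. The state $c_{23}\nu_\mu-s_{23}\nu_\tau$ decouples with energy $-2\eta V_{cc}$. The other two states form the standard two-level system. With $x=\Delta/2EV_{cc}$,

$$
\omega=V_{cc}\,|f(x)+2\eta|,\qquad\bar\omega=V_{cc}\,|f(-x)+2\eta|,
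$$

$$
f(x)=\tfrac12\Big(1+x-\sqrt{1-2x\cos2\theta_{13}+x^2}\Big).
$$

Both wave numbers are exactly invariant under

$$
\Delta\to-\Delta,\qquad\eta\to\eta_*-\eta,\qquad\eta_*=-\frac{f(x)+f(-x)}2\simeq\frac{\sin^22\theta_{13}}4\,\frac{x^2}{1-x^2}.\tag{19}
$$

This is the degeneracy of [3], displaced by $\theta_{13}$. At 20 GeV in the mantle $\eta_*\simeq0.003$, well inside the IceCube limit. Two is therefore the smallest number of energies at which $\omega$ and $\bar\omega$ always fix the hierarchy.

*Size of the separation.* Suppose that NH holds with standard interactions, and take $s_{13}^2=0.022$ and $\alpha=0$ for illustration. Choose $x=0.6$ and $x=0.3$, which correspond to about 12 and 25 GeV in the mantle. The values of $(\omega^2,\bar\omega^2)/V_{cc}^2$ are $(0.32416,\,0.35012)$ and $(0.08450,\,0.08697)$. They give $G(0.3)-G(0.6)=0.035$.

Changing each of the four numbers by a fraction at most $\zeta$ changes this difference by at most $1.70\,\zeta$. By Eq. (17), every IH model that obeys Eq. (5) at these energies must miss at least one of the four squared wave numbers by more than 2%.

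*Larger and more general couplings.* For $\alpha=0$ the sign of $F'''$ can be established for any Hermitian matter matrix, including $\epsilon_{e\mu}$ and $\epsilon_{e\tau}$. Eqs. (10), (11) and (13) do not use the form of $A$, and $m$ is now parallel to $p$. Hence

$$
Q=(1-w)Y-wK(1-1/Y)-1+3w .
$$

If $0<w\le1/(1+\kappa)$, this expression increases with $Y$ for $Y\ge1+1/\kappa$. It follows that $Q\ge w+(1-2w)/\kappa>0$, and $F'''<0$ again.

For Eq. (1) at $t=0$ we have $w=s_{13}^2$ and $1+\kappa=2/(1-r)$. With $\alpha=0$, Eq. (6) therefore holds at sufficiently high energy for all $r<\cos2\theta_{13}\simeq0.96$.

*Varying density.* If Eq. (5) holds at each point of a trajectory, averaging Eq. (6) shows that Eq. (17) holds exactly for the path averages $\langle\omega^2\rangle$ and $\langle\bar\omega^2\rangle$. The couplings may also depend on position. The accumulated phase $\Phi=\int\omega\,dx$ is related to this average by the variance bound

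$$
0\le\langle\omega^2\rangle-\Phi^2/L^2\le\tfrac14(\omega_{\max}-\omega_{\min})^2 .
$$

A variation of $\omega$ by $\pm5\%$ along the path thus contributes less than 0.3%. Reading $\Phi$ from the oscillation pattern relies on the adiabatic approximation.

In a spherical Earth made of uniform shells, the wave number in each shell is also fixed exactly by the zenith dependence of $P_{\mu\mu}$. Consider chords whose deepest point lies in a shell of outer radius $\varrho_0$, and let $\ell$ be their length inside it. Outside this shell the path element at radius $\varrho$ is

$$
\frac{\varrho\,d\varrho}{\sqrt{\varrho^2-\varrho_0^2+\ell^2/4}} .
$$

The two outer evolution matrices are therefore analytic for all $\ell>0$ and tend to the identity as $\ell\to\infty$. The unique analytic continuation of $P_{\mu\mu}$ approaches Eq. (3) for that shell, with $L=\ell$. A finite trigonometric sum is determined by its asymptotic behavior, so its wave numbers and depths are fixed. This establishes uniqueness but is not a practical method of extraction.

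*Experimental requirements.* The test needs neutrinos and antineutrinos to be separated, by a magnetic field [5] or statistically through inelasticity [16]. It also needs wave numbers measured to better than a percent. At terrestrial baselines the shallow terms of Eq. (3) displace the oscillation minima, and $\nu_e\to\nu_\mu$ events add to the muon rate. The wave numbers must therefore be fitted, and cannot simply be read from the dip positions. Our result does not contradict the finding of [3] that five years of charge-blind high energy data would be insufficient.

## VII. CONCLUSION

We have shown that the mass hierarchy and mu-tau NSI can be separated using only the main disappearance wave numbers above the matter resonance. The NSI set the high energy limit of $E(\omega^2-\bar\omega^2)$, while the hierarchy sets the sign of its slope. This holds exactly for three flavors, with complex and diagonal couplings varied together, throughout the range of Eq. (5). Within that range the only remaining hierarchy ambiguity is the reversal of the entire matter potential, which oscillations cannot detect. At a single energy the degeneracy survives, with the displacement given by Eq. (19). We have also shown that the sign asymmetry of the reduced model, up to its first maximum, is a sharp upper bound for three flavors and any density profile. The exposure needed to apply the criterion remains to be determined by a detector simulation.
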